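# The Precision Attainable by Survey Weights when the Number of Auxiliary Variables is Proportional to the Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multipurpose survey is released with a single set of weights, usually restricted to a prescribed range. When the number of auxiliary variables is comparable to the sample size, reducing the error along these variables increases it in other directions. We determine this trade-off exactly. For stratified simple random sampling from a fixed population, and under an incoherence condition, we characterize the quadratic forms that bound the mean squared error of some range-restricted weights for all outcomes at once. The criterion is the asymptotic feasibility of an explicit convex program. When it holds, exactly design-unbiased weights attain the bound. When it fails and the range is unrestricted, no estimator attains the bound, even a nonlinear one. As a consequence, the smallest variance inflation caused by calibration on $r$ principal components is $1/\{(1-r/n)(1-r/N)\}$. With nonnegative weights the exact factor is larger, and calibration becomes impossible beyond a threshold slightly above $r=n/2$.

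## 1. Introduction

Calibration (Deville and Särndal, 1992) adjusts the sampling weights so that they reproduce known totals. The same weights then serve for every variable of the survey. With few auxiliary variables the adjustment costs nothing to first order. With many, the weights become dispersed or negative and the variance may increase (Silva and Skinner, 1997).

Several remedies are available. Bardsley and Chambers (1984) and Guggemos and Tillé (2010) relax the constraints with a penalty. Cardot, Goga and Shehzad (2017) calibrate on the first $r$ principal components, and justify this for a large class of designs when $r^3/n\to0$. Their application uses 336 variables and 600 sampled units, which is far from that regime. Ta et al. (2020) and Chauvet and Goga (2022) also study calibration and regression estimators in growing dimension. Bouhadra and Dagdoug (2026) treat variance estimation for a number $p$ of variables proportional to $n$, under a linear model for the outcome. In randomized experiments, Lei and Ding (2021) and Lu, Yang and Wang (2023) correct the bias of regression adjustment, the latter for $p$ of order $n$.

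These works analyze particular estimators. They leave open what the best weights can do. Since no linear unbiased estimator is best for all outcomes (Godambe, 1955), an answer has to describe a set of attainable error profiles.

We describe this set, to first order, when $p$ may be proportional to $n$. The approach is design-based, no model is assumed for the outcome, and the weights may be confined to any interval around the design weights. We are not aware of an earlier characterization of this kind. The main restriction is an incoherence condition, which excludes populations made of many small groups of nearly identical units.

The proof uses an approximate message passing iteration (Bayati and Montanari, 2011; Bolthausen, 2014) with the divergence-free nonlinearities of Ma and Ping (2017). Dudeja, Lu and Sen (2023) analyze such iterations for delocalized matrices with random signs, and Gorini et al. (2026) analyze polynomial iterations for strongly delocalized deterministic matrices. We prove the version that we need. Averaging the iteration over time gives the weights, and the same construction gives a dual certificate for the lower bound. A further correction turns an error bound that holds on average into one that holds for each outcome.

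Section 2 sets out the problem and Section 3 defines the criterion. The main theorem is stated in Section 4 and applied to principal components in Section 5. Section 6 gives numerical values, and Section 7 discusses the limits of the result. Proofs are given in the Appendix.

## 2. Weighting over a large number of auxiliary variables

The population $U=\{1,\ldots,N\}$ is divided into strata $U_1,\ldots,U_H$ of sizes $N_h$. A simple random sample without replacement of size $n_h$ is drawn independently in each stratum. We write $s$ for the whole sample, $n$ for its size, $\xi_k$ for the indicator of $k\in s$, and $d_k=N_h/n_h$ for $k\in U_h$.

Let $J$ be an interval. A *weighting system* is a vector $w=w(s)\in\mathbb R^N$ such that
$$w_k=0\ \text{ for }k\notin s,\qquad w_k/d_k\in J\ \text{ for }k\in s .$$
It may depend in any way on the $N\times p$ auxiliary matrix $X$, but not on the outcome $y\in\mathbb R^N$. The total $t_y=\sum_Uy_k$ is estimated by $\hat t_{yw}=\sum_sw_ky_k$.

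We say that a sequence of nonnegative definite $N\times N$ matrices $M$ is **attainable** if there are weighting systems and numbers $\epsilon_N\to0$ such that
$$E(\hat t_{yw}-t_y)^2\le y^TMy+\epsilon_N\Big(N\sum_{k\in U}y_k^4\Big)^{1/2}\qquad\text{for all }y\in\mathbb R^N. \tag{2.1}$$
Under the usual condition $N^{-1}\sum_U y_k^4\le C$, the remainder is $o(N)$, whereas the Horvitz–Thompson variance is typically of order $N$.

For example, consider simple random sampling with $n/N\to f$, and let $P$ be the projection on the first $r$ principal components. The variance bound of the generalized difference estimator corresponds to $M=(1/f-1)(I-P)$. Over-calibration means that only larger multiples of this matrix are attainable. Penalized calibration corresponds to other functions of $XX^T$.

## 3. A convex criterion

Let $Z$ and $G$ be independent standard normal variables, and let $\Phi$ and $\phi$ be their distribution function and density. For $f\in(0,1)$, put $B=1\{\Phi(Z)\le f\}$. Let $\mathcal W_f$ be the set of square integrable functions $W$ of $(Z,G)$ such that
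$$EW=1,\qquad W=0\ \text{ on }\{B=0\},\qquad fW\in J\ \text{ on }\{B=1\}.$$
Such a $W$ represents the weight of one unit. Define
$$\mathcal C_f=\big\{(a,\sigma):\ E(WG)=\sigma\ \text{ and }\ \|W-1-\sigma G\|_{L^2}\le a\ \text{ for some }W\in\mathcal W_f\big\}.$$
This set is convex, symmetric in $\sigma$, and stable under increasing $a$. When $J$ is closed, it is closed by weak compactness in $L^2$.

For an $N\times N$ matrix $L$, put $\sigma_k(L)=(\sum_{l\ne k}L_{kl}^2)^{1/2}$. With $f_h$ the limiting sampling fraction in stratum $h$, let
$$\mathcal K=\{L:\ (L_{kk},\sigma_k(L))\in\mathcal C_{f_h}\ \text{ for all }h\text{ and }k\in U_h\},$$
$$\Delta_N(M)=N^{-1/2}\min\{\|L^*-L\|_F:\ L^*\in\mathcal K,\ LL^T\preceq M\}.$$
Here $\|\cdot\|_F$ is the Frobenius norm and $\preceq$ is the order on symmetric matrices. Both constraint sets are convex.

The following heuristic motivates the definition. Suppose that $w-\mathbf 1=L\zeta$, where the $\zeta_k$ are uncorrelated with unit variance and $\zeta_k$ is attached to unit $k$. The term $\sum_{l\ne k}L_{kl}\zeta_l$ is the correction that the other units request from unit $k$, and it behaves like $\sigma_k(L)G$. Unit $k$ can supply this correction only when it is sampled, and only within the range $J$. The resulting discrepancy has to be carried by the term $L_{kk}\zeta_k$.

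## 4. Asymptotic characterization of the attainable errors

We work with a sequence of populations, as in Isaki and Fuller (1982), and omit the index $N$. We make the following assumptions.

- **(A1)** $H$ is fixed, $\liminf N_h/N>0$ and $n_h/N_h\to f_h\in(0,1)$.
- **(A2)** $J$ is a fixed closed interval, possibly unbounded, with $1$ in its interior.
- **(A3)** $M$ is nonnegative definite, has bounded spectral norm, and is *incoherent* in the following sense. Let $\mathcal A_0$ be the class of matrix sequences obtained from $M$ and the diagonal stratum indicator matrices by finitely many linear combinations, products and extractions of the diagonal. Then $\sum_{k\ne l}R_{kl}^4=o(N)$ for every $R\in\mathcal A_0$.

Assumption (A3) says that large off-diagonal entries are rare. It imposes no rate of decay and allows unequal leverages.

**Theorem 1.** *Assume (A1)–(A3). The following statements are equivalent.*

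1. *$M$ is attainable.*
2. *$M$ is attainable by weighting systems with $E(w_k)=1$ for every $k\in U$.*
3. *$\Delta_N(M)\to0$.*

*If $J=\mathbb R$, they are also equivalent to the following.*

4. *The bound (2.1) holds for some sequence of estimators $\hat t(s,(y_k)_{k\in s})$, linear or not.*

Thus exact design-unbiasedness costs nothing to first order, whatever the range restrictions. By statement 4, methods whose weights depend on the outcome, such as the Lasso or partial least squares, cannot give a better guarantee of the form (2.1) than unrestricted weights.

The next proposition gives two situations in which (A3) holds.

**Proposition 1.** *Assume (A1) and (A2).*

*(a) Let $\Gamma$ be diagonal with entries $1/f_h-1$ on $U_h$, and let $P$ be any orthogonal projection of rank $o(N)$. Then $M=(I-P)\Gamma(I-P)$ is incoherent and attainable.*

*(b) Let $p=O(N)$, and let the rows of $X$ be independent centered Gaussian vectors whose covariance matrices, possibly all different, have bounded spectral norm. Then $m(N^{-1}XX^T)$ is almost surely incoherent, for every continuous $m\ge0$.*

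By part (a), one can take $o(n)$ variables into account at no cost, with no assumption on these variables.

Some condition such as (A3) is necessary. Take $H=1$ and $J=\mathbb R$, and let $P$ be the projection on post-strata of fixed size $q>1/f$. Formula (5.2) below shows that $c(I-P)\in\mathcal K$ for large $c$. However, a fraction close to $(1-f)^q$ of the post-strata contains no sampled unit. Outcomes equal to a random sign on each post-stratum therefore have a mean squared error of order $N$, and $c^2(I-P)$ is not attainable.

## 5. Calibration and partial calibration on principal components

We now consider simple random sampling, with $n/N\to f$. Split $\mathbb R^N$ into a fixed number of orthogonal subspaces, with projections $P_1,\ldots,P_q$. Typically these are spanned by groups of principal components, the last one being the residual space. We assume the following.

- **(A4)** There are $\rho_j>0$ such that $\sum_{k,l}\{(P_j)_{kl}-\rho_j1_{k=l}\}^4=o(N)$ for each $j$.

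This holds for any deterministic projections whose entries are uniformly close to those of $\rho_jI$. It also holds almost surely for groups of principal components, of sizes asymptotic to $\rho_jN$, of independent and identically distributed centered Gaussian rows. The covariance matrix is arbitrary in this case, because the subspaces are uniformly distributed.

**Proposition 2.** *Assume (A1), (A2) and (A4), with $H=1$. The matrix $M=\sum_jm_jP_j$ is attainable if and only if there are $\ell_j\in[0,\sqrt{m_j}]$ such that*
$$\Big(\bar\ell,\ \big\{\textstyle\sum_j\rho_j(\ell_j-\bar\ell)^2\big\}^{1/2}\Big)\in\mathcal C_f,\qquad\text{where }\ \bar\ell=\textstyle\sum_j\rho_j\ell_j . \tag{5.1}$$

For $J=\mathbb R$ we have
$$\mathcal C_f=\{(a,\sigma):\ a\ge0,\ a^2\ge(1/f-1)(1+\sigma^2)\}, \tag{5.2}$$
so that (5.1) becomes
$$\Big(\sum_j\rho_j\ell_j\Big)^2\ge(1-f)\Big(1+\sum_j\rho_j\ell_j^2\Big).$$
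This single inequality describes every way of distributing the error among the groups of components.

We next ask for a vanishing error on the first $r$ components. Let $P$ be the corresponding projection, and put $\Psi(z)=z\Phi(z)+\phi(z)$.

**Proposition 3.** *Assume (A1) with $H=1$. Suppose that $r/n\to\kappa\in(0,1/f)$ and that $(P,I-P)$ satisfies (A4). Consider $M=\theta\,(1/f-1)(I-P)$.*

*(a) For $J=\mathbb R$, $M$ is attainable if and only if $\kappa<1$ and*
$$\theta\ge\frac1{(1-\kappa)(1-\kappa f)} .$$

*(b) For $J=[0,\infty)$, let $z_*$ be the unique root of $z=f\Psi(z)$. Then $M$ is attainable if and only if $\kappa\le\Phi(z_*)$ and*
$$\theta\ge\frac{\{z\Psi(z)+\Phi(z)\}/\Psi(z)^2-f}{(1-f)(1-\kappa f)},$$
*where $z\ge z_*$ is the unique solution of*
$$\kappa=\frac{\Phi(z)^2}{\Phi(z)+\Psi(z)\{z-f\Psi(z)\}} .$$

The factor $1/(1-\kappa)$ is familiar from least squares with Gaussian regressors and a linear model; see Bouhadra and Dagdoug (2026) for the survey setting. After a change of variables, the threshold $\Phi(z_*)$ is the curve found by Donoho and Tanner (2005) for random matrices. As $f\to0$ it tends to the value $1/2$ of Wendel (1962). Proposition 3 shows that these quantities govern the best possible weights for a fixed population, simultaneously for all outcomes, and it gives the exact cost of nonnegativity below the threshold.

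## 6. Numerical illustration

The table gives the smallest attainable factor $\theta$ in the limit $f\to0$.

| $r/n$ | 0.10 | 0.25 | 0.40 | 0.50 | 0.75 |
|---|---|---|---|---|---|
| Unrestricted weights | 1.11 | 1.33 | 1.67 | 2.00 | 4.00 |
| Nonnegative weights | 1.11 | 1.34 | 1.77 | 3.14 | not attainable |

Nonnegativity is almost free up to $r=n/4$. At the threshold the factor is exactly $\pi$.

We can compare these formulas informally with the electricity data of Cardot, Goga and Shehzad (2017), where $N=6291$, $n=600$ and $p=336$. We have not checked (A4) on these data. Suppose that the residual variance $\|(I-P)y\|^2/(N-r)$ is constant beyond 50 components. Part (a) then suggests that the error with $r$ components, relative to the error with all 336, is $(600-336)/(600-r)$.

| $r$ | 50 | 100 | 200 | 300 |
|---|---|---|---|---|
| Formula | 0.48 | 0.53 | 0.66 | 0.88 |
| Reported range over seven outcomes | 0.43–0.54 | 0.51–0.64 | 0.58–0.69 | 0.82–0.87 |

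For these values of $N$ and $n$, part (b) places the limit for nonnegative weights near 310 components.

## 7. Discussion and concluding remarks

Theorem 1 reduces the question of what one set of weights can achieve to a convex program. The range restrictions enter only through the planar sets $\mathcal C_f$. The theorem therefore provides a benchmark for any rule that selects variables, components or penalties.

The result is asymptotic and gives no rate. The weights that we construct reproduce auxiliary totals only up to the remainder in (2.1), although the lower bounds also apply to exactly calibrated weights. We do not claim that the usual calibration estimator attains the bounds. Multistage designs and populations that violate (A3) remain to be studied.

## Appendix: Proofs

### Notation and tools

Constants $C,c>0$ never depend on $N$. In the proofs of Lemma 1 and Theorem 1 they do not depend on $\epsilon$ either, unless written $C_\epsilon$ or $c_\epsilon$. Terms $o(\cdot)$ refer to $N\to\infty$ with the other parameters fixed.

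We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_*$ for the nuclear norm, $\langle A,A'\rangle=\operatorname{tr}(A^TA')$, and $\circ$ for the entrywise product. The diagonal and off-diagonal parts of $A$ are $\operatorname{diag}A$ and $\operatorname{off}A$. We use the following terms.

- A matrix is *bounded* if its spectral norm is at most a nonrandom constant.
- For bounded matrices, $A\approx A'$ means $\|A-A'\|_F^2=o(N)$. We write $A\lesssim A'$ if $A\preceq A''$ for some symmetric $A''\approx A'$.
- A bounded, possibly random, matrix $R$ is *flat* if $E\sum_{k,l}R_{kl}^4=o(N)$. A bounded nonrandom matrix is flat if and only if, for each $\delta>0$, only $o(N)$ of its entries exceed $\delta$ in absolute value.
- A bounded matrix $L$ is *regular* if $\operatorname{off}L$ and $\operatorname{off}(LL^T)$ are flat. This is preserved by adding a bounded diagonal matrix, or multiplying by one on the left.
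- A limit holds for *typical* $k$ if it holds uniformly outside a set of $o(N)$ units.
- A random vector is *Lipschitz* if it is a Lipschitz function of a standard Gaussian vector $\omega$, with a constant independent of $N$.

We use three facts about functions of $\omega$ with bounded first derivatives.

**(G1)** $\operatorname{Var}F\le E\|\nabla F\|^2$ and $E(F-EF)^4\le C\,E\|\nabla F\|^4$ (Pisier, 1986). In particular, a Lipschitz vector has a bounded covariance matrix, and its coordinates have bounded centered fourth moments.

**(G2)** $\operatorname{Cov}(F,F')=\int_0^1E\langle\nabla F(\omega_a),\nabla F'(\omega)\rangle\,da$, where $\omega_a=a\omega+\sqrt{1-a^2}\,\tilde\omega$ and $\tilde\omega$ is an independent copy of $\omega$. This is the usual Gaussian interpolation formula.

**(G3)** If $F$ is $C^2$ with variance $v>0$, its total variation distance to the normal law with the same mean and variance is at most $2\sqrt5\,v^{-1}(E\|\nabla F\|^4\,E\|\nabla^2F\|^4)^{1/4}$ (Chatterjee, 2009, Theorem 2.2).

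The vector $\omega$ always contains coordinates $Z_1,\ldots,Z_N$. We realize the sample by taking, in each stratum, the $n_h$ units with the smallest $Z_k$. For $k\in U_h$, we then have $\xi_k=1\{\Phi(Z_k)\le f_h\}$ with probability tending to one.

### A nearly optimal solution of the convex program

**Lemma 1.** *Assume (A1)–(A3) and let $\epsilon\in(0,1)$. There is a matrix $L$ with $LL^T\preceq M$ such that its Frobenius projection $L^*$ on $\mathcal K$, and the difference $L'=L^*-L$, are regular, are bounded uniformly in $\epsilon$, and satisfy*
$$\|L'\|_F^2\le N(\Delta_N^2+\epsilon),\qquad \langle L',L^*\rangle\ge\|M^{1/2}L'\|_*+N(\Delta_N^2-2\epsilon). \tag{A.1}$$

*Proof.* Let $\mathcal A$ be the class of bounded sequences which, for every $\delta>0$, are eventually within Frobenius distance $\delta\sqrt N$ of a member of $\mathcal A_0$. It is closed under linear combinations, products, transposition, extraction of the diagonal, and bounded limits of the same kind. By the Weierstrass theorem, it contains continuous functions of its symmetric members, and entrywise continuous functions of finitely many diagonal members.

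If $R\in\mathcal A$ and $R'\in\mathcal A_0$, then $R_{kl}^4\le16(R'_{kl})^4+4\|R\|^2(R_{kl}-R'_{kl})^2$. Hence $\operatorname{off}R$ is flat, and every member of $\mathcal A$ is regular.

The projection on $\mathcal K$ acts row by row. For $k\in U_h$, let $(a_k^*,\sigma_k^*)$ be the projection of $(L_{kk},\sigma_k)$ on $\mathcal C_{f_h}$, where $\sigma_k=\sigma_k(L)$. By symmetry $0\le\sigma_k^*\le\sigma_k$, and
$$L^*=\operatorname{diag}(a_k^*)+\operatorname{diag}(\sigma_k^*/\sigma_k)\operatorname{off}L,\qquad 0/0=0. \tag{A.2}$$
So $L^*$ is bounded in terms of $\|L\|$. Replacing $\sigma_k^*/\sigma_k$ by the continuous expression $\sigma_k^*/(\sigma_k+\delta)$ changes each row by at most $\delta$. Therefore $L\in\mathcal A$ implies $L^*\in\mathcal A$.

The matrices with $LL^T\preceq M$ are those of the form $M^{1/2}V$ with $\|V\|\le1$. Let $V_\epsilon$ minimize
$$\tfrac12\operatorname{dist}_F(M^{1/2}V,\mathcal K)^2+\tfrac\epsilon2\|V\|_F^2$$
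over $\|V\|\le1$, and put $L=M^{1/2}V_\epsilon$. The objective is $\epsilon$-strongly convex, and its gradient $-M^{1/2}L'+\epsilon V$ is $C$-Lipschitz. Projected gradient descent from $0$, with step $1/C$, is thus within $(1-\epsilon/C)^j\sqrt N$ of $V_\epsilon$ after $j$ steps. The projection on the ball is $V\mapsto Vg(V^TV)$ with $g(x)=\min(1,x^{-1/2})$, so all iterates belong to $\mathcal A$. Hence $V_\epsilon$, $L$, $L^*$ and $L'$ belong to $\mathcal A$.

Since $\|V\|_F^2\le N$ on the ball, the first inequality in (A.1) follows. The optimality condition gives $\langle L',M^{1/2}V\rangle\le\langle L',L\rangle+2\epsilon N$ whenever $\|V\|\le1$. The supremum of the left side is $\|M^{1/2}L'\|_*$. Finally, $\langle L',L^*\rangle=\langle L',L\rangle+\|L'\|_F^2$ and $\|L'\|_F^2\ge N\Delta_N^2$. ∎

### A stationary iteration

Let $A$ be a regular matrix with zero diagonal and rows of norm at most one. Let $\psi_k(z,g)$, $k\in U$, be $C^2$ functions whose first and second derivatives are uniformly bounded, and such that
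$$E\psi_k(Z,G)=0,\qquad E\{G\psi_k(Z,G)\}=0,\qquad E\psi_k(Z,G)^2\le1 .$$
Fix $T$. Let $\omega$ consist of the independent standard Gaussian vectors $(Z_k)$, $\zeta^0$, and $\alpha^t,\beta^t$ for $1\le t\le T$. Define
$$G^t_k=(A\zeta^{t-1})_k+\{1-(AA^T)_{kk}\}^{1/2}\alpha_k^t,\qquad \zeta^t_k=\psi_k(Z_k,G_k^t)+\{1-E\psi_k(Z,G)^2\}^{1/2}\beta_k^t .$$
All these vectors are Lipschitz.

**Lemma 2.** *For $1\le t\le T$, the pair $(Z_k,G_k^t)$ converges in law to $(Z,G)$ for typical $k$. Moreover,*
$$\|EG^t\|^2+\|E\zeta^t\|^2=o(N),\qquad \operatorname{Cov}(\zeta^t)\approx I .$$

*Proof.* Let $D^t=\operatorname{diag}\{\partial_g\psi_k(Z_k,G_k^t)\}$. For $1\le j\le t$, put
$$R(Q;t,j)=Q\,D^tA\,D^{t-1}A\cdots D^{j+1}A,\qquad R(Q;t,t)=Q .$$
We prove by induction on $t$ the statements of the lemma, together with the following one.

$(\mathrm F_t)$: the matrix $R(Q;t,j)$ is flat for every flat nonrandom $Q$ and every $1\le j\le t$.

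At $t=0$, the vector $\zeta^0$ is standard Gaussian and $(\mathrm F_0)$ is empty.

*Step 1: a consequence of $(\mathrm F_t)$.* Let $Q$ be flat and nonrandom, and put $F=Q\zeta^t$. By the chain rule,
$$\nabla^2F_k=\sum_{j=1}^t\sum_lR(Q;t,j)_{kl}\ \{\nabla(Z_l,G_l^j)\}^T\,\nabla^2\psi_l\ \nabla(Z_l,G_l^j),$$
$$\partial F_k/\partial Z_l=\sum_{j=1}^tR(Q;t,j)_{kl}\,\partial_z\psi_l(Z_l,G_l^j).$$
Since $G^j$ is Lipschitz, the first formula gives $\|\nabla^2F_k\|\le C\sum_j\max_l|R(Q;t,j)_{kl}|$. Hence $\sum_kE\|\nabla^2F_k\|^4=o(N)$.

Consider finitely many typical coordinates of such vectors $F$, together with finitely many coordinates of $\omega$. By (G3) and the Cramér–Wold device, they are asymptotically jointly Gaussian after centering, along any subsequence on which their covariances converge. By the second formula and Gaussian integration by parts, the matrix $\{\operatorname{Cov}(F_k,Z_l)\}$ is flat.

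In what follows, we pass to subsequences along which the relevant $\psi_k$ converge locally uniformly. The bounded fourth moments in (G1) then allow us to pass to the limit in means and covariances.

*Step 2: the law of $G^t$.* Assume all statements up to time $t-1$. Then $\|EG^t\|^2=o(N)$ and $\operatorname{Cov}(G^t)\approx I+\operatorname{off}(AA^T)$. Step 1 with $Q=A$ shows that $(Z_k,G^t_k)\to(Z,G)$ in law for typical $k$.

It follows that $E\zeta_k^t\to0$ and $\operatorname{Var}\zeta_k^t\to1$ for typical $k$. Also $ED^t_{kk}\to0$ for typical $k$, because $E\,\partial_g\psi_k=E(G\psi_k)=0$. For the other units, $|E\zeta_k^t|\le C(1+|EG_k^t|)$. Therefore $\|E\zeta^t\|^2=o(N)$ and $ED^t\approx0$.

*Step 3: proof of $(\mathrm F_t)$.* Let $j<t$, and write $R=R(Q;t,j)=QD^tR'$ with $R'=R(A;t-1,j)$.

We first bound the fluctuations of $R$. For $j<i\le t$, factor $R=\Lambda^iD^i\Theta^i$. Here $\Lambda^i$ is bounded, and $\Theta^i=R(A;i-1,j)$ is flat by induction. The diagonal of $D^i$ is a Lipschitz vector, so
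$$\|\nabla R_{kl}\|^2\le C\sum_i\sum_m(\Lambda^i_{km})^2(\Theta^i_{ml})^2 .$$
The rows and columns of $\Lambda^i$ have bounded norm. The Cauchy–Schwarz inequality and (G1) then give
$$\sum_{k,l}E(R_{kl}-ER_{kl})^4\le C\sum_iE\sum_{m,l}(\Theta^i_{ml})^4=o(N).$$

We now bound the mean. For $j<i<t$, factor $R'=\tilde\Lambda^iD^i\Theta^i$, where $\tilde\Lambda^i=R(A;t-1,i)$ is flat by induction. By (G2),
$$E(D^tR')=ED^t\,ER'+\sum_i\int_0^1E\{(\tilde\Lambda^i\circ S^i_a)\Theta^i\}\,da,$$
where $(S_a^i)_{km}=\langle\nabla D^t_{kk}(\omega_a),\nabla D^i_{mm}(\omega)\rangle$. The matrix $S_a^i$ is bounded, so the fourth powers of its entries sum to $O(N)$. By the Cauchy–Schwarz inequality, $E\|\tilde\Lambda^i\circ S_a^i\|_F^2=o(N)$, uniformly in $a$. Together with $ED^t\approx0$, this gives $ER\approx0$. Hence $R$ is flat.

*Step 4: the covariance of $\zeta^t$.* Let $Q=\operatorname{off}\operatorname{Cov}(\zeta^t)$, which is bounded. It remains to prove that $Q\approx0$.

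We first show that $Q$ is flat. Fix $\delta>0$. Each row of $Q$ has at most $C/\delta^2$ entries larger than $\delta$ in absolute value, so only $o(N)$ such entries involve an atypical unit. Now let $k\ne l$ be typical. By Step 1, the pairs $(Z_k,G^t_k)$ and $(Z_l,G^t_l)$ are asymptotically independent whenever their cross-covariances tend to zero. So there is $\delta'>0$ such that, for large $N$, $|Q_{kl}|>\delta$ forces one of
$$|\operatorname{Cov}(G_k^t,G_l^t)|,\qquad|\operatorname{Cov}(G_k^t,Z_l)|,\qquad|\operatorname{Cov}(Z_k,G_l^t)|$$
to exceed $\delta'$. The corresponding matrices are flat off the diagonal, so this occurs for only $o(N)$ pairs. Thus $Q$ is flat.

We may therefore apply Step 1 to $F=Q\zeta^t$, and we have
$$\|Q\|_F^2=\sum_k\operatorname{Cov}(\zeta_k^t,F_k).$$
Since $Q_{kk}=0$, the variable $\beta_k^t$ is independent of $F_k$. For typical $k$, every limit $(Z,G,F_\infty)$ of $(Z_k,G_k^t,F_k-EF_k)$ is Gaussian with $\operatorname{Cov}(Z,F_\infty)=0$. So $E(F_\infty\mid Z,G)$ is a multiple of $G$, which is orthogonal to the limit of $\psi_k$. The terms of the sum are bounded and tend to zero for typical $k$. Hence $Q\approx0$. ∎

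**Lemma 3.** *Let $L$ be regular, with diagonal entries bounded below by a positive constant. Let $Y_k$, $k\in U$, belong to a fixed finite set of $C^2$ functions with bounded first and second derivatives. Suppose that $EY_k(Z,G)=0$ and that $b_k=E\{GY_k(Z,G)\}$ satisfies*
$$b_k>0,\qquad b_k\ge\sigma_k(L),\qquad\|Y_k(Z,G)-b_kG\|_{L^2}\le L_{kk}.$$
*Then, for each $\epsilon>0$, there are $T$ and Lipschitz vectors $G^1,\ldots,G^T$ such that $(Z_k,G_k^t)\to(Z,G)$ in law for typical $k$, $\|EG^t\|^2=o(N)$, and the vector $\bar Y_k=T^{-1}\sum_tY_k(Z_k,G_k^t)$ satisfies*
$$\|E\bar Y\|^2=o(N),\qquad\operatorname{Cov}(\bar Y)\lesssim LL^T+\epsilon I .$$

*Proof.* Apply Lemma 2 with $A=\operatorname{diag}(1/b_k)\operatorname{off}L$ and $\psi_k(z,g)=\{Y_k(z,g)-b_kg\}/L_{kk}$. The vector with coordinates $Y_k(Z_k,G_k^t)$ equals
$$(\operatorname{diag}L)\zeta^t+(\operatorname{off}L)\zeta^{t-1}+D_1\alpha^t+D_2\beta^t,$$
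where $D_1$ and $D_2$ are bounded nonrandom diagonal matrices. Averaging over $t=1,\ldots,T$ gives
$$\bar Y=L\bar\zeta+\{T^{-1}(\operatorname{off}L)(\zeta^0-\zeta^T)+D_1\bar\alpha+D_2\bar\beta\}.$$
The bound on the mean follows from Lemma 2. By convexity, $\operatorname{Cov}(\bar\zeta)\preceq T^{-1}\sum_t\operatorname{Cov}(\zeta^t)\approx I$. The term in braces has covariance $\lesssim(C/T)I$, with $C$ independent of $T$. To conclude, use
$$\operatorname{Cov}(u+u')\preceq(1+\delta)\operatorname{Cov}(u)+(1+1/\delta)\operatorname{Cov}(u')$$
with $\delta=T^{-1/2}$, and take $T$ large. ∎

### Proof of Theorem 1

Clearly 2 implies 1, and 1 implies 4. We prove that 3 implies 2. We then prove that 1 implies 3, and that 4 implies 3 when $J=\mathbb R$.

#### Construction of the weights

Suppose that $\Delta_N\to0$. Apply Lemma 1 with its parameter tending to zero slowly enough. This gives a regular $L^*\in\mathcal K$ with $L^*L^{*T}\lesssim M$. Write $(a_k,\sigma_k)=(L^*_{kk},\sigma_k(L^*))$, and fix $\epsilon\in(0,1)$.

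*Step 1: smooth weight functions.* Consider a stratum, and let $f=f_h$ and $z_f=\Phi^{-1}(f)$. Let $\mathcal U$ be the set of smooth functions $u$, compactly supported in $\{z<z_f\}\times\mathbb R$, such that $Eu(Z,G)=0$ and $1+fu$ takes values in the interior of $J$.

The set $\mathcal U$ is dense in $\mathcal W_f-B/f$ for the $L^2$ norm. Indeed, multiplying $W-B/f$ by a factor slightly below one creates a margin inside $J$. We then truncate and mollify, and remove the small resulting mean with a multiple of a fixed bump function.

By (A2), $\mathcal C_f$ contains a point $(a_0,\sigma_0)$ with $\sigma_0>0$: take $W=B(1+\delta\operatorname{sign}G)/f$ with $\delta$ small. Put $\eta=\epsilon\min(1,\sigma_0)/4$. The points
$$(1-\epsilon)(a_k,\sigma_k)+\epsilon(a_0,\sigma_0)$$
lie in a fixed compact subset of $\mathcal C_f$. Choose a finite $\eta$-net of this subset. For each net point, choose a corresponding $W\in\mathcal W_f$, and some $u\in\mathcal U$ within $\eta$ of $W-B/f$. Choose also a smooth bounded function $\chi_h(z)$ with bounded derivatives, such that $E\chi_h(Z)=1$ and $\|\chi_h(Z)-B/f\|_{L^2}\le\eta$.

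Give each $k\in U_h$ the function $u_k$ of a nearest net point, and put $Y_k=\chi_h+u_k-1$. Then
$$b_k\ge(1-\epsilon)\sigma_k+\epsilon\sigma_0/4,\qquad\|Y_k-b_kG\|_{L^2}\le a_k+C\epsilon .$$
Lemma 3 therefore applies to the matrix $\operatorname{diag}L^*+C\epsilon I+(1-\epsilon)\operatorname{off}L^*$, which is within $C\epsilon$ of $L^*$ in spectral norm. It gives $\operatorname{Cov}(\bar Y)\lesssim M+C\epsilon I$.

*Step 2: the fixed sample sizes.* Let $\chi$ be the vector with coordinates $\chi_h(Z_k)$, $k\in U_h$, and put $\bar u_k=T^{-1}\sum_tu_k(Z_k,G_k^t)$. Let $\Pi$ be the projection on the vectors that are constant on strata. Let $e$ be the centered version of the Lipschitz vector $(I-\Pi)\chi+\bar u$. It differs from $\bar Y$ by $\Pi\chi$ and a constant, and $\Pi$ has rank $H$. Hence, for some constant $C_1>0$,
$$\operatorname{Cov}(e)\lesssim M+C_1\epsilon I. \tag{A.3}$$

Put $x=d\circ\xi-\chi$. Since $\Pi(d\circ\xi)=\mathbf 1$, we have
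$$d\circ\xi-\mathbf 1=(I-\Pi)\chi+(I-\Pi)x .$$
The $x_k$ are exchangeable within strata and independent across strata, and $\limsup Ex_k^2\le\epsilon^2$. Therefore $\operatorname{Cov}\{(I-\Pi)x\}\preceq3\epsilon^2I$ for large $N$.

*Step 3: removing the exceptional directions.* Let $S=(M+2C_1\epsilon I)^{1/2}$. By (A.3), the matrix $S^{-1}\operatorname{Cov}(e)S^{-1}$ has only $o(N)$ eigenvalues above one. Let $P_0$ be the corresponding spectral projection, and put $Q=SP_0S^{-1}$ and $v=Qe$. Then $Q$ is bounded, has rank $o(N)$, and
$$\operatorname{Cov}(e-v)\preceq M+2C_1\epsilon I .$$

We cannot simply subtract $v$ from the weights, because it is not supported on the sample. For each stratum, choose a smooth function $\nu_h$, compactly supported in $\{z<z_{f_h}\}$, with $E\nu_h(Z)=1$. For a small $\delta>0$, put $\tau(x)=\delta\tanh(x/\delta)$ and
$$\hat v_k=\nu_h(Z_k)\,\tau(v_k),\qquad k\in U_h .$$
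The gradient of $y^T(v-\hat v)$ is
$$(\nabla e)^TQ^T(y\circ q)-\sum_ky_k\nu_h'(Z_k)\tau(v_k)\nabla Z_k,$$
where $q_k=\{1-\nu_h(Z_k)\}+\nu_h(Z_k)\{1-\tau'(v_k)\}$. The variables $1-\nu_h(Z_k)$ are independent and centered, and $|\tau(x)|+|1-\tau'(x)|\le C_\epsilon|x|$. So (G1) gives
$$\operatorname{Var}\{y^T(v-\hat v)\}\le C_\epsilon\sum_ky_k^2\{(QQ^T)_{kk}+Ev_k^2\}.$$
The terms in braces are bounded and sum to $o(N)$. By the Cauchy–Schwarz inequality, this variance is $o(1)(N\sum y_k^4)^{1/2}$, uniformly in $y$.

*Step 4: range and unbiasedness.* There is $\delta_0>0$ such that all the functions $u_k$ and $\nu_h$ vanish for $z>z_{f_h}-\delta_0$. Let $\mathcal E$ be the event that, in each stratum, every unit with $Z_k\le z_{f_h}-\delta_0$ is sampled. A binomial tail bound gives $P(\mathcal E^c)\le e^{-c_\epsilon N}$ for large $N$. Define
$$\tilde w=d\circ\xi+1_{\mathcal E}\,(\bar u-\hat v).$$
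This vector vanishes outside $s$. Only finitely many functions $u_k$ are used. So, for $\delta$ small and $N$ large, the ratios $\tilde w_k/d_k$, $k\in s$, stay in a fixed compact subset of the interior of $J$.

Up to a nonrandom vector,
$$\tilde w=(e-v)+(I-\Pi)x+(v-\hat v)-1_{\mathcal E^c}(\bar u-\hat v).$$
The last term has bounded coordinates and is exponentially rare. Minkowski's inequality and $\|y\|^2\le(N\sum y_k^4)^{1/2}$ give
$$\operatorname{Var}(y^T\tilde w)\le y^TMy+\{C\epsilon+o(1)\}\Big(N\sum y_k^4\Big)^{1/2}. \tag{A.4}$$
The same decomposition shows that $\operatorname{Cov}(\tilde w)$ is bounded.

Let $\mu_k=E\tilde w_k-1$. Since $Eu_k(Z,G)=0$ and $\sum_kEv_k^2=o(N)$, we have $\mu_k\to0$ uniformly on a set $U'$ of $N-o(N)$ units. Put
$$w_k=\tilde w_k-\mu_kd_k\xi_k\ \text{ for }k\in U',\qquad w_k=d_k\xi_k\ \text{ for }k\notin U'.$$
Then $Ew_k=1$ for every $k$, and the range restrictions hold for large $N$. The variance of $y^T(w-\tilde w)$ is at most
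$$o(1)\|y\|^2+C_\epsilon\sum_{k\notin U'}y_k^2=o(1)\Big(N\sum y_k^4\Big)^{1/2}.$$
So (A.4) also holds for $w$.

Finally, $E(w\mid s)$ is a weighting system because $J$ is convex. It is unbiased and has no larger variance. Letting $\epsilon$ tend to zero slowly proves statement 2.

#### The lower bound

Assume statement 1, or assume statement 4 with $J=\mathbb R$. Fix $\epsilon\in(0,1)$, and take $L$, $L^*$ and $L'$ from Lemma 1.

*Step 1: a dual function for each unit.* Let $(a,\sigma)$ be a point with $\sigma\ge0$, and let $(a^*,\sigma^*)$ be its projection on $\mathcal C_f$. Put
$$a'=a^*-a\ge0,\qquad\sigma'=\sigma-\sigma^*\ge0,\qquad\gamma=a'a^*-\sigma'\sigma^* .$$
For $W\in\mathcal W_f$, write $W^\perp=W-1-E(WG)G$. This variable is not zero, because $W$ vanishes on $\{B=0\}$. The characterization of the projection gives
$$a'\|W^\perp\|_{L^2}-\sigma'E(WG)\ge\gamma\qquad\text{for all }W\in\mathcal W_f,$$
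with equality at any $W_*$ that realizes $(a^*,\sigma^*)$. Differentiating at $W_*$ along segments of $\mathcal W_f$, we obtain
$$E\big[\{a'W_*^\perp/\|W_*^\perp\|_{L^2}-\sigma'G\}W\big]\ge\gamma .$$
The set $\mathcal W_f$ is invariant under $G\mapsto-G$. Hence there is a function $Y^0$, orthogonal to $1$ and $G$ and of norm $a'$, such that
$$E\{(Y^0+\sigma'G)W\}\ge\gamma\qquad\text{for all }W\in\mathcal W_f. \tag{A.5}$$

For the point $(L_{kk},\sigma_k(L))$, denote these numbers by $a'_k$, $\sigma_k'$ and $\gamma_k$. By (A.2),
$$a_k'=L'_{kk},\qquad\sigma'_k=\sigma_k(L'),\qquad\sum_k\gamma_k=\langle L',L^*\rangle .$$

For each stratum, take a finite $\epsilon$-net of a fixed compact set containing these points, and assign each unit to a nearest net point. This divides $U$ into finitely many groups $U^{(i)}$, with indicator vectors $\mathbf 1_i$. For each net point, approximate $Y^0$ within $\epsilon$ by a smooth function $\tilde Y^0$ that has bounded derivatives and is orthogonal to $1$ and $G$. Give the units of the group the function $Y_k=\tilde Y^0+(\sigma'+2\epsilon)G$.

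The numbers $a'$, $\sigma'$ are 1-Lipschitz functions of the point, and $\gamma$ is Lipschitz on the compact set. Therefore $b_k\ge\sigma_k'+\epsilon$ and $\|Y_k-b_kG\|_{L^2}\le a_k'+2\epsilon$. Moreover, by (A.5),
$$E(Y_kW)\ge\gamma_k-C\epsilon(1+\|W\|_{L^2})\qquad\text{for all }W\in\mathcal W_{f_h}. \tag{A.6}$$
Lemma 3, applied to $L'+2\epsilon I$, gives a vector $\bar Y$ such that
$$\|E\bar Y\|^2=o(N),\qquad\operatorname{Cov}(\bar Y)\lesssim S:=L'L'^T+C_2\epsilon I,$$
for some constant $C_2\ge1$.

*Step 2: a Gaussian outcome.* Put $M_\epsilon=M+\epsilon I$ and
$$K=M_\epsilon^{-1/2}(M_\epsilon^{1/2}SM_\epsilon^{1/2})^{1/2}M_\epsilon^{-1/2}.$$
Then $KM_\epsilon K=S$. Testing this identity on eigenvectors of $K$ gives $c\sqrt\epsilon\,I\preceq K\preceq C\epsilon^{-1/2}I$. In addition,
$$\operatorname{tr}(KM_\epsilon)=\operatorname{tr}(K^{-1}S)=\|M_\epsilon^{1/2}S^{1/2}\|_*\le\|M^{1/2}L'\|_*+C\sqrt\epsilon\,N. \tag{A.7}$$

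Average (2.1) over a centered Gaussian vector $y$, independent of $\omega$, with covariance $K+\epsilon\sum_i\mathbf 1_i\mathbf 1_i^T$. The remainder averages to $o(N)$. We obtain a weighting system $w$ such that $e=w-\mathbf 1$ satisfies
$$E(e^TKe)+\epsilon\sum_iE(\mathbf 1_i^Te)^2\le\operatorname{tr}(KM)+C\epsilon N+o(N). \tag{A.8}$$
Under statement 4 the conclusion is the same. Indeed, the posterior mean of $t_y$ has no larger Bayes risk than the given estimator, and it is linear in $(y_k)_{k\in s}$. It therefore defines a weighting system for $J=\mathbb R$.

Now use $2\bar Y^Te\le\bar Y^TK^{-1}\bar Y+e^TKe$. Together with (A.7) and (A.8), this gives
$$E(\bar Y^Te)\le\|M^{1/2}L'\|_*+C\sqrt\epsilon\,N+o(N). \tag{A.9}$$
From (A.8) we also obtain, for large $N$,
$$E\|e\|^2\le C\epsilon^{-1/2}N,\qquad|E\,\mathbf 1_i^Te|\le C_\epsilon\sqrt N. \tag{A.10}$$

*Step 3: comparison with the one-unit problem.* Pass to a subsequence along which $\Delta_N$ tends to its upper limit and the proportions $|U^{(i)}|/N$ converge. By (A.10) and the Cauchy–Schwarz inequality, groups of vanishing proportion contribute $o(N)$ to $E(\bar Y^Te)$.

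Consider another group, contained in $U_h$, and a time $t\le T$. Draw $k$ uniformly from the group. By (A.10), along a further subsequence $(Z_k,G_k^t,w_k)$ converges in law to some $(Z,G,W')$, with $EW'=1$. The restrictions on $w$ pass to the limit, so that $W'=0$ on $\{B=0\}$ and $f_hW'\in J$ on $\{B=1\}$. Thus $W=E(W'\mid Z,G)$ belongs to $\mathcal W_{f_h}$.

The variables $Y_k(Z_k,G_k^t)^2$ are uniformly integrable, by (G1) and $\|EG^t\|^2=o(N)$, and $w_k$ is bounded in $L^2$. Hence the average of $E\{Y_k(Z_k,G_k^t)e_k\}$ over the group tends to $E(YW)$, where $Y$ is the function assigned to the group.

We apply (A.6), sum over the groups and average over $t$. By (A.10), the weighted average of the norms $\|W\|_{L^2}$ is at most $C\epsilon^{-1/4}$. We get
$$E(\bar Y^Te)\ge\langle L',L^*\rangle-C\epsilon^{3/4}N-o(N).$$
Comparing this with (A.9) and (A.1) gives $\limsup\Delta_N^2\le C\sqrt\epsilon$. Since $\epsilon$ is arbitrary, statement 3 follows. ∎

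### Proof of Proposition 1

(a) We have $M\approx\Gamma$. Each member of $\mathcal A_0$ is therefore $\approx$ a diagonal matrix, and $M$ is incoherent. The choice $W=B/f_h$ shows that $\Gamma^{1/2}\in\mathcal K$. The matrix $L=(I-P)\Gamma^{1/2}$ satisfies $LL^T=M$ and $L\approx\Gamma^{1/2}$, so Theorem 1 applies.

(b) By the standard bound on the norm of a Gaussian matrix, $\tilde X=X/\sqrt N$ lies in a fixed spectral norm ball, except on an event of exponentially small probability. Replace $\tilde X$ by its Frobenius projection on this ball. This map is 1-Lipschitz and commutes with sign changes of the rows.

Let $R$ be an expression in the class $\mathcal A_0$ generated by $\tilde X\tilde X^T$. Each entry of $R$ is a $C/\sqrt N$-Lipschitz function of the underlying standard Gaussian variables. For $k\ne l$, changing the sign of row $k$ changes the sign of $R_{kl}$, so $ER_{kl}=0$. Gaussian concentration and the Borel–Cantelli lemma give
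$$\max_{k\ne l}|R_{kl}|=O\big(\sqrt{\log N/N}\big)\quad\text{almost surely}.$$
Since $\|R\|_F^2=O(N)$, the matrix $\operatorname{off}R$ is flat. Countably many expressions span $\mathcal A_0$, so $\tilde X\tilde X^T$ is almost surely incoherent. Finally, $m(\tilde X\tilde X^T)$ and all the expressions it generates belong to the class $\mathcal A$ in the proof of Lemma 1. ∎

### Proof of Proposition 2

By (A4), $\operatorname{diag}P_j\approx\rho_jI$. Each member of $\mathcal A_0$ is therefore $\approx$ a linear combination of the $P_j$, and (A3) holds. Write $\sigma_\ell$ for the second coordinate in (5.1).

Suppose that (5.1) holds, and put $L=\sum_j\ell_jP_j$. Then $LL^T\preceq M$, and $(L_{kk},\sigma_k(L))\to(\bar\ell,\sigma_\ell)$ for typical $k$. Hence $\Delta_N\to0$.

Conversely, let $LL^T\preceq M$ with $\operatorname{dist}_F(L,\mathcal K)=o(\sqrt N)$. Along a subsequence, $\operatorname{tr}(P_jL)/\operatorname{tr}P_j$ tends to some $\ell_j$ with $|\ell_j|\le\sqrt{m_j}$, and $N^{-1}\sum_k\sigma_k(L)$ tends to some $\bar\sigma$. The average of the $L_{kk}$ tends to $\bar\ell$, so $(\bar\ell,\bar\sigma)\in\mathcal C_f$ by convexity.

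Put $R=\sum_j(\ell_j-\bar\ell)P_j$. For typical $k$, we have $R_{kk}\to0$ and $\sigma_k(R)\to\sigma_\ell$. The Cauchy–Schwarz inequality, applied to each row, gives
$$\sigma_\ell^2=\lim N^{-1}\langle R,L\rangle\le\sigma_\ell\,\bar\sigma .$$
Thus $\sigma_\ell\le\bar\sigma$, and $(\bar\ell,\sigma_\ell)\in\mathcal C_f$. Replacing each $\ell_j$ by $|\ell_j|$ does not decrease $\bar\ell$ and does not increase $\sigma_\ell$, which proves (5.1). ∎

### Proof of (5.2) and of Proposition 3

Let $\mathcal V(\sigma)$ be the minimum of $\operatorname{Var}W$ over $W\in\mathcal W_f$ with $E(WG)=\sigma$. Then $(a,\sigma)\in\mathcal C_f$ if and only if $a\ge0$ and $\mathcal V(\sigma)\le a^2+\sigma^2$. Pointwise minimization of the Lagrangian shows that
$$W=B\,\operatorname{proj}_J(\lambda_0+\lambda_1G)/f$$
is a minimizer whenever it satisfies the two moment constraints.

Put $\rho=\kappa f$. Apply Proposition 2 with $\ell=0$ on the range of $P$ and $\ell=\ell_0$ on its complement. This gives $\sigma^2=\ell_0^2\rho(1-\rho)$ and $a^2+\sigma^2=\sigma^2/\rho$. So $M$ is attainable if and only if some $\sigma>0$ satisfies
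$$\mathcal V(\sigma)\le\sigma^2/\rho\qquad\text{and}\qquad\sigma^2\le\theta\,(1/f-1)\rho(1-\rho). \tag{A.11}$$

(a) The minimizer is $W=B(1+\sigma G)/f$, so $\mathcal V(\sigma)=(1+\sigma^2)/f-1$. This proves (5.2). The first condition in (A.11) holds if and only if $\kappa<1$ and $\sigma^2\ge(1-f)\kappa/(1-\kappa)$. The result follows.

(b) Take $W=B(z+G)_+/\{f\Psi(z)\}$. Omitting the argument $z$, we have
$$\sigma=\Phi/\Psi,\qquad\mathcal V(\sigma)=(z\Psi+\Phi)/(f\Psi^2)-1 .$$
The ratio $\Psi/\Phi$ is the mean of $z+G$ given $z+G>0$. Its derivative $1-\phi\Psi/\Phi^2$ is the corresponding conditional variance, which is positive. Hence $\sigma$ decreases from $\infty$ to $0$ as $z$ runs over $\mathbb R$.

The first condition in (A.11) reads $k(z)\ge\kappa$, where
$$k(z)=\frac{\Phi^2}{\Phi+\Psi\,(z-f\Psi)} .$$
The denominator has derivative $2\Psi(1-f\Phi)$. A direct computation then shows that $k'(z)$ has the sign of $(z-f\Psi)(\phi\Psi-\Phi^2)$. The second factor is negative. The first factor is increasing and vanishes at $z_*$.

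So $k$ attains its maximum $k(z_*)=\Phi(z_*)$ at $z_*$, and decreases to $0$ on $[z_*,\infty)$. For $\kappa\le\Phi(z_*)$, the smallest admissible $\sigma$ corresponds to the root $z\ge z_*$ of $k(z)=\kappa$. At this root $\sigma^2/\rho=\mathcal V(\sigma)$, and the second condition in (A.11) is the stated bound on $\theta$. ∎
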